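\documentclass[twoside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{bthm}{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\La}{\Lambda}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\zp}{\mathbb Z_p}
\newcommand{\qp}{\mathbb Q_p}
\newcommand{\fp}{\mathbb F_p}
\newcommand{\fr}{\mathfrak}
\newcommand{\fP}{\mathfrak P}
\newcommand{\m}{\mathfrak m}
\newcommand{\g}{\mathfrak g}
\newcommand{\kl}{[\![}
\newcommand{\kr}{]\!]}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tw}{tw}
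\DeclareMathOperator{\gl}{gl}

\begin{document}

\title[Ore sets at arbitrary primes]{Ore sets at arbitrary primes in noncommutative Iwasawa theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Fix a prime $p$, a finite extension $K$ of $\qp$ with ring of integers $\cO$ and residue field $\kappa$, and a compact $p$-adic Lie group $G$ with Iwasawa algebra $\La=\La(G)=\cO\kl G\kr$. Characteristic elements of $\La$-modules live in $K_1$ of a localisation of $\La$, so one has to know which localisations exist. For a semiprime ideal $I$ let $\cC(I)$ be the set of elements which are regular modulo $I$. One calls $I$ \emph{localisable} if $\cC(I)$ is an Ore set, and then writes $\La_I$ for the localisation. In this article we determine the localisable prime ideals of $\La$.

The first result of this kind is due to Venjakob \cite[Theorem 4.2]{V}. He proved that the kernel $\m(H)$ of $\La(G)\to\kappa\kl G/H\kr$ is localisable if $G=H\times\Gamma$ with $H$ uniform and $\Gamma$ torsion-free, or if $G=\zp\rtimes\zp$. The restrictions on $G$ and $H$ were removed by Coates, Fukaya, Kato, Sujatha and Venjakob \cite{CFKSV} for $G/H\cong\zp$, and by Ardakov and Brown \cite[Theorems D and G]{AB}, who localise at the radical of $\m(H)$ for every closed normal pro-$p$ subgroup $H$. In characteristic zero, Ardakov \cite{A1} showed that the kernel of $\La(G)\to\La(G/H)$ is localisable if and only if $H$ is finite-by-nilpotent. All these theorems concern augmentation ideals. Further cases come from general ring theory, such as lifting over polycentral ideals \cite[\S3.6]{AB} and reflexive primes of height one \cite[\S4.7]{AB2}. Our first result makes no assumption on the shape of the ideal.

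\begin{bthm}[Theorem \ref{A}]
Let $G$ be a pro-$p$ group. Then every ideal of $\La$ containing a power of $p$ has the Artin--Rees property, and every semiprime ideal containing $p$ is localisable.
\end{bthm}

This is not true for local Noetherian algebras in general, see \cite[\S3.2]{AB}. If $G$ is not pro-$p$, every prime containing $p$ is still a minimal prime of a localisable semiprime ideal. Whether it is localisable by itself is then decided by the blocks of an Artinian ring, as it is for finite groups.

For the primes not containing $p$ the answer is different.

\begin{bthm}[Theorem \ref{B}]
Let $G$ be any compact $p$-adic Lie group and $N$ its largest finite-by-nilpotent closed normal subgroup. For a semiprime ideal $I$ such that $\La/I$ has no $p$-torsion, the following are equivalent:
\begin{enumerate}
\item[(i)] $\cC(I)$ satisfies the left Ore condition;
\item[(ii)] $\cC(I)$ satisfies the right Ore condition;
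\item[(iii)] $I$ is generated by $I\cap\La(N)$.
\end{enumerate}
\end{bthm}

For augmentation ideals this is Ardakov's theorem. The two results together show that the Iwasawa algebra of a pro-$p$ group can be localised at all of its primes precisely when the group is finite-by-nilpotent.

Venjakob's theorem also bounds the global dimension of the localisation, and the exact value for $\m(H)$ is given in \cite[Theorem J]{AB}. Write $j(M)$ for the least $i$ with $\Ext^i_\La(M,\La)\ne0$.

\begin{bthm}[Theorem \ref{C}]
Let $P$ be a localisable prime. If $p\notin P$, or if $G$ has no element of order $p$, then $\La_P$ is Auslander regular of global dimension $j(\La/P)$.
\end{bthm}

As in \cite{V} and \cite{AB}, we obtain the Ore condition from the Artin--Rees property, an approach going back to Smith \cite{Sm}. For group algebras of polycyclic groups compare \cite{RS}. The necessity of (iii) comes from twisting: we show that the twist operator of \cite[\S5]{V} for the adjoint representation extends to $\La_I$ whenever this ring exists.

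Sections \ref{indep} and \ref{zero} are auxiliary and supply the information on generators of primes which these arguments use. Control theorems of this type were proved for nilpotent and abelian-by-procyclic groups by Ardakov \cite{A3} and Jones \cite{J1,J2}; see \cite{JW} for a recent account. From \cite{A2,A3,J1} we take the action of functions on $\La$, the controller subgroup, the reduction to primes which do not split over open subgroups, and the idea of comparing growth rates of $p$-power powers. Lemma \ref{comm} is in the spirit of Zalesskii's theorem and of \cite{J2}.

\medskip
\textsc{General Notation and Conventions}
\smallskip

\begin{enumerate}
\item Modules are left modules unless stated otherwise. The words ideal, Noetherian, Ore and Artin--Rees refer to both sides. The involution $g\mapsto g^{-1}$ allows us to treat one side only. We write $Q(A)$ for the Goldie quotient ring of a semiprime Noetherian ring $A$.

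\item The ring $\La$ is Noetherian, and flat over $\La(H)$ for closed subgroups $H$. Finitely generated modules are compact, their submodules are closed, and homomorphisms between them are continuous. Hence a right ideal stable under left multiplication by $G$ is an ideal. An index $K$ means that $p$ is inverted.

\item For an ideal $I$ put $I_H=I\cap\La(H)$ and $I^\dagger=G\cap(1+I)$. If $A=\La/I$, then $\tau:\La\to A$ is the projection and $A_H=\tau(\La(H))$.

\item Let $\g$ be the Lie algebra of $G$. Fix a $G$-stable lattice $L\subseteq\g$ with $[L,L]\subseteq p^2L$ which $\exp$ identifies with an open uniform subgroup. For a subalgebra $\fr h$ put $G_n(\fr h)=\exp(\fr h\cap p^nL)$, and put $G_n=G_n(\g)$. We use the following facts \cite[Chapters 4, 7 and 9]{DDMS}. These groups are uniform, $\exp$ induces an isomorphism $p^nL/p^{2n}L\cong G_n/G_{2n}$, and $G_n$ acts trivially on $L/p^nL$. An ideal $\fr h$ is $G_0$-stable, and elements of $p^nL$ are congruent modulo $\fr h$ if and only if their exponentials are congruent modulo $G_n(\fr h)$. For $H=G_n(\fr h)$, the ring $\La(H)$ is a local domain with maximal ideal $\m_H$, say. Its graded ring is commutative and generated by a uniformiser and the $\exp(X_i)-1$, where $(X_i)$ is a basis of $\fr h\cap p^nL$. When we pass to a subgroup of $G$, we use the induced lattice, scaled by a power of $p$.
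\end{enumerate}

\section{Some requisites from localisation theory}

An ideal $I$ of a Noetherian ring has the left \emph{Artin--Rees property} (AR) if for all finitely generated modules $M'\subseteq M$ there is an $n$ with $I^nM\cap M'\subseteq IM'$. Equivalently, a finitely generated module with an essential submodule killed by $I$ is killed by a power of $I$. Centrally generated ideals have AR, see \cite[\S4.2]{MR}. It follows from the definition that AR depends only on the radical $\sqrt I$ and passes to finite intersections. So it suffices to check it for the minimal primes over $I$. Moreover, if $H$ is closed and normal, $\fr b$ is a $G$-stable ideal of $\La(H)$, and $\fr b\La(U)$ has AR for some open $U\supseteq H$, then $\fr b\La$ has AR. The same holds with $p$ inverted.

The next lemma is standard.

\begin{lem}\label{ore}
Let $I$ be a semiprime ideal of a Noetherian ring $R$. Put $\cC=\cC(I)$ and $Q=Q(R/I)$, and let $E$ be the injective hull of $R/I$.
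\begin{enumerate}
\item[(i)] $\cC$ is a left Ore set if and only if its elements act injectively on $E$. In this case $R_I$ is left Noetherian, with Jacobson radical $R_II$ and $R_I/R_II=Q$.
\item[(ii)] If $I$ has AR, and the left and right $\cC$-torsion submodules of $I^n/I^{n+1}$ coincide for all $n$, then $I$ is localisable.
\item[(iii)] The hypotheses of {\rm(ii)} hold if all ideals containing $I$ have AR.
\item[(iv)] Let $R'$ be a crossed product of $R$ by a finite group stabilising $I$, or let $R$ be a $K$-algebra and $R'=K'\otimes_KR$ with $K'/K$ finite. If $\cC$ is a left Ore set, so is $\cC(\sqrt{IR'})$, and the corresponding localisation is $\cC^{-1}R'$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $\cC$ is left Ore, the torsion elements of $E$ form a submodule meeting $R/I$ trivially. Conversely, let $c\in\cC$, $r\in R$ and $J=\{s:sr\in Rc\}$. Then $\Hom(R/Rc,E)=0$ and $R/J$ embeds in $R/Rc$. So $\Hom(R/J,Q)=0$, which means that $J$ meets $\cC$. The last assertion follows from $1+I\subseteq\cC$ and $\cC+I=\cC$.

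(ii) By AR, $E$ is the union of the annihilators $E_n$ of the $I^n$, and $E_1=Q$. Let $B$ be $I^n/I^{n+1}$ modulo torsion. Then $E_{n+1}/E_n$ embeds in $\Hom_Q(Q\otimes_RB,Q)$. Right multiplication by $c\in\cC$ is injective on $B$, hence bijective on the module $Q\otimes_RB$ of finite length. Now apply (i).

(iii) Let $T/I^{n+1}$ be the right torsion submodule. It is finitely generated on the left, so its right annihilator $J\supseteq I$ meets $\cC$. For large $k$ we have $J^kT\subseteq J^k\cap T\subseteq TJ\subseteq I^{n+1}$. So $T/I^{n+1}$ is left torsion, and the converse holds by symmetry.

(iv) Using common denominators one sees that $\cC$ is left Ore in $R'$. The ring $\cC^{-1}R'$ is a finite normalising extension of $R_I$, so $I$ lies in its Jacobson radical. Also $\cC^{-1}(R'/IR')$ is an Artinian quotient ring of $R'/IR'$. By Small's theorem \cite[4.1.4]{MR}, $\cC(\sqrt{IR'})$ consists of the elements which are regular modulo $IR'$. So this set contains $\cC$ and maps to units of $\cC^{-1}R'$, which proves the claim.
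\end{proof}

Case (a) of the next proposition is the computation of \cite[Theorem 4.6]{V} and \cite[\S3.4]{AB}.

\begin{prop}\label{rees}
Let $H$ be a closed normal subgroup and $\fr a$ a $G$-stable ideal of $\La(H)$. Assume that {\rm(a)} $H=G_k(\fr h)$ and $\fr a=\m_H$, or that {\rm(b)} $\fr a$ is generated by central elements of $\La(H)$. Then for finitely generated $\La$-modules $M'\subseteq M$ there is a $c$ with
\[\fr a^{n+c}M\cap M'\subseteq\fr a^nM'\qquad\text{for all }n.\]
In particular $\fr a\La$ has AR.
\end{prop}

\begin{proof}
Choose $H_0=G_k(\fr h)$ open in $H$, with $H_0=H$ in case (a), and put $\m=\m_{H_0}$. As $\m\fr a=\fr a\m$, we have a bigraded ring
\[S=\bigoplus_{i,n}\m^i\fr a^n\La/\m^{i+1}\fr a^n\La .\]
Take finitely many generators of $\m$ and of $\fr a$, the latter central in $\La(H)$ in case (b). Their classes in degrees $(1,0)$ and $(0,1)$ generate a commutative $\kappa$-algebra $S_0$, and $S=S_0\cdot\kappa\kl G/H_0\kr=\kappa\kl G/H_0\kr\cdot S_0$. Since $\m/\m^2$ and $\fr a/\m\fr a$ are finite, an open subgroup $G'\supseteq H_0$ centralises $S_0$. Thus $S$ is finite on both sides over a quotient of a polynomial ring over $\kappa\kl G'/H_0\kr$, so it is Noetherian. Each $\fr a^n\La$ is compact, hence $\m$-adically complete. Lifting generators, we find that the graded one-sided ideals of $\bigoplus_n\fr a^n\La$ are finitely generated. So is then the graded submodule $\bigoplus_n(\fr a^nM\cap M')$ of $\bigoplus_n\fr a^nM$.
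\end{proof}

\section{Controlling subgroups and induced primes}

We view $x\in\La$ as a measure on $G$, so that it can be multiplied by a continuous function $\phi:G\to\cO$. A closed subgroup $D$ \emph{controls} a right ideal $I$ if $I=I_D\La$.

\begin{lem}[cf.\ \cite{A2}]\label{control}
$D$ controls $I$ if and only if $1_\Omega x\in I$ for all $x\in I$ and all open and closed subsets $\Omega=D\Omega$ of $G$.
\end{lem}

\begin{proof}
Necessity follows from $1_\Omega\cdot(yx)=y(1_\Omega x)$ for $y\in\La(D)$. Conversely, choose a continuous section $s$ of $G\to D\backslash G$ and put $r(g)=g\,s(Dg)^{-1}\in D$. Let $(\Omega_j)$ run through ever finer partitions of $D\backslash G$, and pick $s_j\in s(\Omega_j)$. For $x\in I$ we get first $r_*x=\lim\sum_j(1_{\Omega_j}x)s_j^{-1}\in I_D$, and then $x=\lim\sum_jr_*(1_{\Omega_j}x)s_j\in I_D\La$.
\end{proof}

By compactness, any intersection of controlling subgroups therefore controls $I$. So there is a smallest one, $D=I^\chi$. If $I$ is a proper ideal, then $D$ is normal, $(I_D)^\chi=D$, and
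\begin{equation}\label{dagger}I^\dagger\subseteq I^\chi,\end{equation}
as one sees by applying the lemma to $x=g-1$.

To verify the condition of the lemma we shall use Kaplansky's Stone--Weierstrass theorem \cite{Ka}. Let $F$ be a field with a non-archimedean absolute value, and $\mathcal A$ a unital $F$-algebra of continuous functions $G\to F$. \emph{Then the uniform closure of $\mathcal A$ contains every continuous function which agrees at any two points not separated by $\mathcal A$.}

For the rest of this section let $P$ be a prime of $\La$, $A=\La/P$ and $Q=Q(A)$.

\begin{lem}\label{subring}
Let $B\subseteq A$ be a Noetherian subring stable under conjugation by $G$. Then $B$ is semiprime, $G$ permutes its minimal primes transitively, and regular elements of $B$ are regular in $A$.
\end{lem}

\begin{proof}
If $\fr b,\fr b'$ are non-zero $G$-stable ideals of $B$, then $\fr bA$ and $\fr b'A$ are ideals, so $\fr b\fr b'A=\fr bA\,\fr b'A\neq0$. This gives the first two claims. The elements of $A$ killed on the left by a regular element of $B$ form a right ideal $T$ stable under left multiplication by $G$, hence an ideal. Since $T$ is finitely generated on the right, one regular element of $B$ kills it. So $T=0$, and in $A$ one-sided regularity implies regularity.
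\end{proof}

Call $P$ \emph{homogeneous} if $A_U$ is prime for every open normal subgroup $U$. Then $A_H$ is prime for every closed normal $H$: apply the lemma to an open normal $U\supseteq H$ which fixes the minimal primes of $A_H$. The following is a variant of the reduction to non-splitting primes in \cite[\S5]{A3}.

\begin{lem}\label{induced}
There is an idempotent $e\in Q$, with open stabiliser $G'$, whose $G$-conjugates are orthogonal with sum $1$, and such that $P'=\{x\in\La(G'):e\tau(x)=0\}$ is a homogeneous prime with $Q(\La(G')/P')=eQe$. We have
\[Qe\cong\La\otimes_{\La(G')}eQe,\qquad P=\bigcap_{g\in G}(gP'g^{-1})\La .\]
In particular, a closed normal subgroup containing $P'^{\chi}$ controls $P$.
\end{lem}

\begin{proof}
Suppose that some $A_U$ is not prime. By Lemma \ref{subring}, $Q(A_U)\subseteq Q$, and $G$ permutes the primitive central idempotents of $Q(A_U)$ transitively. Let $e$ be one of them and $G'$ its stabiliser. The ring $\sum_gQ(A_U)\tau(g)$ is Artinian and contains $A$, so it equals $Q$. Hence $eQe=\sum_{g\in G'}eQ(A_U)\tau(g)$ is an Ore localisation of $eA_{G'}$. It is simple Artinian, of smaller length than $Q$, and so $eA_{G'}$ is prime. Induction on the length proves the first assertion. The formulas follow from $Qe=\bigoplus_{g\in G/G'}g\,eQe$ and its right-hand version. The latter shows that $P'\La$ is the kernel of $x\mapsto e\tau(x)$ on $\La$.
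\end{proof}

\section{Linear independence of conjugations}\label{indep}

Call a prime $\fP$ of $\La(G_a)$ \emph{unsplit} if $p\in\fP$ and $\fP_{G_n}$ is prime for all $n\ge a$. If $P\ni p$ is a prime of $\La$, then by Lemma \ref{induced} the ideal $P_{G_a}$ is a finite intersection of unsplit primes for all large $a$.

Fix an unsplit prime $\fP$, let $\fr n$ be the Lie algebra of $\fP^\dagger$, and put
\[Z(\fr n)=\{h\in G:(\Ad_h-1)\g\subseteq\fr n\}.\]
This is a closed subgroup $Z$ normalised by $G_0$. We have $Zh=Zh'$ if and only if $\Ad_h\equiv\Ad_{h'}$ modulo $\fr n$. For an ideal $I$ of $\La$ let $I'$ be the closed $\cO$-span of the elements $1_\Omega x$, where $x\in I$ and $\Omega=Z\Omega$ is open and closed. It is a left $\La(G_0)$-submodule of $\La$ containing $I$.

\begin{prop}\label{local}
We have $\fP^\dagger=G_a(\fr n)$. If $U=G_m$ with $m$ large, then
\[\Hom_{\La(U)}\big(I'/I,\ \La(U)/\fP_U\big)=0\qquad\text{for every ideal $I$ of $\La$.}\]
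\end{prop}

The proof is a version for measures of Dedekind's lemma on the independence of characters, applied to the homomorphisms $g\mapsto hgh^{-1}\bmod\fP$. Rescaling $L$, we assume $a=0$. In this section $A=\La(G_0)/\fP$.

\subsection{Growth rates}
Let $v$ be the $\m_{G_0}$-adic order function on $A$. Proposition \ref{rees}, applied to $Ay\subseteq A$ and to $yA\subseteq A$, gives for every regular $y$ a constant $c$ with
\begin{equation}\label{cancel}v(by),\ v(yb)\le v(b)+c\qquad(b\in A).\end{equation}
For $X\in L$ put
\[\beta_n(X)=\tau(\exp p^nX)-1=\beta_0(X)^{p^n},\qquad\omega(X)=\lim_np^{-n}v(\beta_n(X))\in[1,\infty].\]
The limit exists since the sequence is non-decreasing. The function $\omega$ is $G_0$-invariant, $\omega(pX)=p\,\omega(X)$, and $\omega(tX)\geq\omega(X)$ for $t\in\zp$. Since $v(\tau(g)-1)\ge p^{2n}$ for $g\in G_{2n}$, the map $X\mapsto1+\beta_n(X)$ is a homomorphism modulo elements of order at least $p^{2n}$. Hence $\omega(X+Y)\ge\min(\omega(X),\omega(Y))$.

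\begin{lem}\label{infinite}
$\omega(X)=\infty$ if and only if $X\in\fr n$, and then $\exp X\in\fP^\dagger$.
\end{lem}

\begin{proof}
We have $\omega^{-1}(\infty)=\fr h\cap L$ for an ideal $\fr h\supseteq\fr n$. Let $X_1,\dots,X_s$ be a basis of this lattice, and put $H=G_0(\fr h)$. The description of the graded ring of $\La(H)$ gives $\m_H^{sp^n}A\subseteq\sum_i\beta_n(X_i)A$. If the ideal $\m_HA$ were non-zero, it would contain a regular element $y$. By \eqref{cancel} we would get $\min_iv(\beta_n(X_i))\le v(y^{sp^n})\le csp^n$ for all $n$, a contradiction. So $H\subseteq\fP^\dagger$.
\end{proof}

This proves the first claim of the proposition. The second is trivial if $\fr n=\g$, so assume $\fr n\neq\g$. For real $\lambda$ consider the lattices $L_{\ge\lambda}=\{\omega\ge\lambda\}$ and $L_{>\lambda}=\{\omega>\lambda\}$, and the $\fp$-vector space $V_\lambda=L_{\ge\lambda}/L_{>\lambda}$. These lattices have finite index in $L$, so the finite values of $\omega$ form a sequence $\lambda_0<\lambda_1<\cdots$ tending to infinity.

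On $\bar L=L/(L\cap\fr n)$ the function $\omega$ is finite and locally constant away from $0$. So it is bounded on $\bar L\setminus p\bar L$. Let $U=G_m$, where $p^m$ exceeds this bound. Then $U$ acts trivially on every $V_\lambda$.

Fix $\lambda$ and $Y_1,\dots,Y_r\in L_{\ge\lambda}$ lifting a basis of $V_\lambda$. Call a sequence $(s_n)$ in $A$ \emph{small} if $\liminf p^{-n}v(s_n)>\lambda$. If $X\in L_{\ge\lambda}$ has coordinates $t_i\in\fp$ in $V_\lambda$, then
\begin{equation}\label{linear}\beta_n(X)-\sum_it_i\beta_n(Y_i)\quad\text{is small, uniformly in }X.\end{equation}
Indeed, write $X=\sum t_iY_i+\sum c_jY_j'$ with $0\le t_i<p$, $c_j\in\zp$ and a fixed basis $(Y_j')$ of $L_{>\lambda}$. Multiplying out shows that the order of the difference is at least the minimum of the numbers $2v(\beta_n(Y_i))$, $v(\beta_n(Y'_j))$ and $p^{2n}$.

\begin{lem}\label{independent}
If $a_1,\dots,a_r\in A_U$ and $\sum_i\beta_n(Y_i)a_i$ is small, then all $a_i$ vanish.
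\end{lem}

\begin{proof}
The tuples in question form a right submodule $\cK$ of $A_U^r$. By \eqref{linear} and the choice of $U$ it is stable under left multiplication by $U$, so it is a sub-bimodule. Let $F$ be the centre of the simple ring $Q=Q(A_U)$. By Lemma \ref{subring} and \eqref{cancel}, regular elements of $A_U$ can be cancelled from small sequences, so $\cK Q\cap A_U^r=\cK$. Regular elements act injectively, hence bijectively, on the left of $\cK Q$. Thus $\cK Q$ is a $Q$-sub-bimodule of $Q^r$, and is therefore spanned by $\cK_0=\cK Q\cap F^r$.

We claim that $\cK_0$ is stable under $(z_i)\mapsto(z_i^p)$. Let $(z_i)\in\cK_0$, choose a regular $y\in A_U$ with all $z_iy\in A_U$, and put $s_n=\sum z_i\beta_n(Y_i)$. The sequence $s_ny$ is small, and $y^{p-1}s_n^{p-1}$ lies in $A_U$ and has order at least $(p-1)\min_iv(\beta_n(Y_i))$. Hence
\[\liminf p^{-n}v(y^{p-1}s_n^py)>p\lambda .\]
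The $\beta_n(Y_i)$ commute modulo elements of order at least $p^{2n}$. Modulo such elements, therefore, $y^{p-1}s_n^py$ equals $y^{p-1}\sum_iz_i^p\beta_{n+1}(Y_i)y$. Multiply by $y^{p-1}$ on the right and cancel it on the left. We find that $\sum_i\beta_n(Y_i)z_i^py^p$ is small, which proves the claim.

Suppose $\cK_0\ne0$. Choose $z\in\cK_0$ of minimal non-empty support, with one coordinate equal to $1$. Then $(z_i^p-z_i)$ has smaller support, so $z\in\fp^r$. By \eqref{linear}, an element with coordinates $z_i$ lies in $L_{>\lambda}$, which is absurd.
\end{proof}

\subsection{Proof of Proposition \ref{local}}
Let $f:I'\to A_U$ be $\La(U)$-linear with $f(I)=0$, and let $x\in I$. Then $\nu(\Omega)=f(1_\Omega x)$ is an $A_U$-valued measure on $Z\backslash G$, and we have to show that $\nu=0$. A continuous function $\psi:Z\backslash G\to A_U$ has an integral $\int\psi\,d\nu=\lim\sum_j\psi(h_j)\nu(\Omega_j)$, where $h_j\in\Omega_j$. Its order is at least $\min_hv(\psi(h))$. For $g\in U$ the element $\theta_h(g)=\tau(hgh^{-1})$ depends only on $Zh$.

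Put $H=G_m(\fr n)$. By Proposition \ref{rees} for the group $U$, there is a $c$ with $\m_H^c\La\cap I'\subseteq\m_HI'\subseteq\ker f$. Choose $k\ge m$ with $G_k(\fr n)\subseteq1+\m_H^c$. Then $f$ factors through the image of $I'$ in $\cO\kl G_k(\fr n)\backslash G\kr$. Let $g\in G_k$. The class of $hgh^{-1}$ modulo $G_k(\fr n)$ depends only on $Zh$, and $hg=(hgh^{-1})h$. So in this quotient $xg=\lim\sum_j(h_jgh_j^{-1})(1_{\Omega_j}x)$. As $xg\in I$, applying $f$ gives
\begin{equation}\label{null}\int_\Omega\theta_h(g)\,d\nu(h)=0\qquad\text{for all }g\in G_k\end{equation}
in the case $\Omega=G$.

Call the sets $\{h:(\Ad_h-\Ad_{h_0})L\subseteq L_{\ge\lambda_j}\}$ the balls of level $j$. By Lemma \ref{infinite} the balls form a basis of the topology of $Z\backslash G$, and $G$ is the only ball of level $0$. We prove \eqref{null} for all balls by induction on the level. Taking $g=1$ will then give $\nu=0$.

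Let $\Omega\ni h_0$ be a ball of level $j$ satisfying \eqref{null}, and put $\lambda=\lambda_j$. Let $\mathcal F$ be the space of locally constant functions $\psi:Z\backslash\Omega\to\fp$ with $\int_\Omega\psi(h)\theta_h(g)\,d\nu=0$ for all $g\in G_k$. It contains $1$. For $X\in L$ let $\phi_{X,i}(h)$ be the coordinates of $\Ad_hX-\Ad_{h_0}X$ in $V_\lambda$, and put $g_n=\exp(p^nX)$. By \eqref{linear},
\[\theta_{h_0}(g_n)^{-1}\theta_h(g_n)-1-\sum_i\phi_{X,i}(h)\beta_n(Y_i)\]
is small, uniformly in $h\in\Omega$. Multiply this on the right by $\psi(h)\theta_h(g)$, where $\psi\in\mathcal F$ and $g\in G_k$, and integrate. For $n\ge k$ the first two terms give zero, since $\theta_h(g_n)\theta_h(g)=\theta_h(g_ng)$. Hence
\[\sum_i\beta_n(Y_i)\int_\Omega\phi_{X,i}(h)\psi(h)\theta_h(g)\,d\nu(h)\]
is small. By Lemma \ref{independent}, $\phi_{X,i}\psi\in\mathcal F$. So $\mathcal F$ contains the algebra generated by all $\phi_{X,i}$, and this contains the characteristic functions of the balls of level $j+1$ in $\Omega$. \qed

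\section{Ore sets at primes containing $p$}

\begin{thm}\label{A}
\begin{enumerate}
\item[(i)] If $G$ is pro-$p$, then every ideal of $\La$ containing a power of $p$ has AR, and every semiprime ideal containing $p$ is localisable.
\item[(ii)] Let $G$ be arbitrary, $U$ an open normal pro-$p$ subgroup, $P\ni p$ a prime of $\La$, and $I=\sqrt{P_U\La}$. Then $I$ has AR and is localisable, and $P$ is minimal over $I$. The prime $P$ is localisable if and only if its simple module is the only simple module in its block of the Artinian ring $\La_I/I^2\La_I$.
\end{enumerate}
\end{thm}

\begin{proof}
We first show that an unsplit prime $\fP$ of $\La(G_a)$ has AR. Apply Proposition \ref{local} to the group $G_a$ and the ideal $\fP$. By Lemma \ref{subring}, $\La(G_a)/\fP$ is a finitely generated torsion-free module over the prime ring $\La(G_m)/\fP_{G_m}$, so it embeds in a free module. Hence $\fP'=\fP$, and $Z(\fr n)\cap G_a$ controls $\fP$. This subgroup is central in $G_a$ modulo $H=G_a(\fr n)$. So $\fP$ is centrally generated modulo $\m_H\La(G_a)$.

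Let $M$ be a finitely generated $\La(G_a)$-module with an essential submodule killed by $\fP$, and let $M_i$ be the submodule killed by $\m_H^i$. By Proposition \ref{rees}, $M=M_i$ for large $i$. Since centrally generated ideals have AR, a power of $\fP$ kills $M_1$. There is a $G_a$-equivariant embedding
\[M_{i+1}/M_i\hookrightarrow\Hom_\kappa(\m_H^i/\m_H^{i+1},M_1),\]
where $G_a$ acts on the finite-dimensional space $\m_H^i/\m_H^{i+1}$ by conjugation. This action is unipotent, as $G_a$ is pro-$p$. So the right-hand side has a finite filtration with factors $M_1$, and a power of $\fP$ kills $M$.

(i) Let $P\ni p$ be a prime, $A=\La/P$, and $U=G_a$ with $a$ large. Then $P_U$ is a finite intersection of unsplit primes. So $P_U$ has AR, and so has $P_U\La$. The module $\La/P_U\La$ embeds in $\La\otimes_{\La(U)}A\cong\kappa[G/U]\otimes_\kappa A$. This has a finite filtration with factors $A$, because $G/U$ is a $p$-group. Hence $P=\sqrt{P_U\La}$, and $P$ has AR. It follows that every ideal containing a power of $p$ has AR, and Lemma \ref{ore}(ii), (iii) gives the Ore condition.

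(ii) The ideal $P_U$ is semiprime, so (i) and Lemma \ref{ore}(iv) show that $I$ has AR and is localisable. By Lemma \ref{subring}, $P$ survives in the Artinian ring $\La_I/I\La_I$, so it is minimal over $I$. Let $J$ be the radical of $\La_I$. Let $\epsilon$ be the central idempotent of $\La_I/J$ belonging to $P$, and $S$ the corresponding simple module. The injective hull $E$ of $\La/P$ is a sum of copies of the injective hull of $S$ over $\La_I$. By AR it is a union of $\La_I$-modules of finite length.

If $\Ext^1(S',S)=0$ for all simple $S'\not\cong S$, then all composition factors of $E$ are isomorphic to $S$, and $\cC(P)$ acts injectively on $E$. Otherwise $E$ contains an extension of such an $S'$ by $S$. An element of $\cC(P)$ which kills $S'$ is bijective on $S$, so it is not injective on this extension. Thus $\cC(P)$ is left Ore if and only if $\epsilon(J/J^2)(1-\epsilon)=0$. Together with its right-hand version this is the stated criterion.
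\end{proof}

\begin{rem}
Every commutative complete Noetherian local ring with finite residue field of characteristic $p$ is a quotient of some $\cO\kl\zp^r\kr$. Applying (i) to $\zp^r\times G$ shows that (i) holds for all such coefficient rings, and in particular for those of \cite{V}.
\end{rem}

\section{Homogeneous primes not containing $p$}\label{zero}

We begin with a lemma in which the prime need not be homogeneous. The construction of the valuation ring adapts Chevalley's proof of the extension theorem for places.

\begin{lem}\label{comm}
Let $P\not\ni p$ be a prime of $\La$ and $A=\La/P$. Suppose that $G$ acts by conjugation on each $A/p^nA$ with open kernel. Let $B\subseteq A$ be a $G$-stable $\cO$-subalgebra which is a commutative Noetherian domain. Then $P^\chi$ centralises $B$.
\end{lem}

\begin{proof}
Put $Q=Q(A)$ and $\mathcal S=\cC(\sqrt{P_{G_0}+p\La(G_0)})\subseteq\La(G_0)$. By Theorem \ref{A} this is a $G$-stable Ore set, hence an Ore set of $\La$, and it misses $P$. The Noetherian ring $R=\mathcal S^{-1}A\subseteq Q$ has $p$ in its Jacobson radical, and $R/pR$ is Artinian. Let $y\in R$ be regular and $M=R/Ry$. By the snake lemma, the kernel and cokernel of $p$ on $M$ have equal length. The same is true for the submodule $M[p^\infty]$, which has finite length. So $p$ is surjective on $M/M[p^\infty]$, and this module vanishes by Nakayama's lemma. Therefore $Q=R[1/p]$.

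By Lemma \ref{subring}, $Q$ contains the fraction field $F$ of $B$. Choose an $\cO$-subalgebra $\cV\subseteq F$ which is maximal subject to $p^{-1}\notin\cL:=\cV R$. By maximality $\cV=\{t\in F:t\cL\subseteq\cL\}$. So $\cV\supseteq F\cap R$, and $F=\cV[1/p]\neq\cV$.

Suppose that $t\in F^\times$ and $t,t^{-1}\notin\cV$. Then $p^{-1}\in\cV[t^{\pm1}]R$ for each of the two signs. So for some $n$ and each sign we have $\cL\subseteq p\sum_{i=0}^nt^{\pm i}\cL$. Hence $\cL'=\sum_{|i|\le n}t^i\cL$ satisfies $\cL'\subseteq p\cL'$, which forces $\cL'=Q$. But $\cL'\subseteq p^{-c}\cL\ne Q$ for some $c$. Thus $\cV$ is a valuation ring of $F$. As $F=\cV[1/p]$, the sets $p^n\cV$ define the topology of a non-archimedean absolute value on $F$.

Let $x\in P$ and $\nu(\Omega)=\tau(1_\Omega x)\in A$. Integration against $\nu$ is a continuous $F$-linear map from $C(G,F)$ to $\varprojlim Q/p^n\cL$. For $b\in B$ the function $h\mapsto hbh^{-1}$ is continuous by our hypothesis, and its integral is $\tau(x)b=0$. These functions span a unital $F$-algebra, which separates the cosets of the centraliser $C$ of $B$ in $G$. By Kaplansky's theorem, $\tau(1_\Omega x)$ lies in $\bigcap_np^n\cL$ for all open and closed $\Omega=C\Omega$. This intersection is a proper right ideal of $Q$. As $\Omega$ and $x$ vary, the elements $\tau(1_\Omega x)$ generate a right ideal of $A$, which is two-sided because $C$ is normal. It contains no regular element, so it is zero. Hence $C$ controls $P$.
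\end{proof}

Now let $P\not\ni p$ be a homogeneous prime, $A=\La/P$ and $D=P^\chi$. Let
\[\fr n\subseteq\fr f\subseteq\fr d\]
be the Lie algebras of $P^\dagger$, $(P+p\La)^\dagger$ and $D$. The second inclusion comes from \eqref{dagger}. Since $A$ is $p$-adically complete, the formula $\ell(X)=p^{-k}\log\tau(\exp p^kX)$, with $k$ large, defines a $G$-equivariant Lie algebra homomorphism $\ell:\fr f\to A_K$ with kernel $\fr n$.

The module $A_D$ is a direct summand of $A=\La\otimes_{\La(D)}A_D$. If $D_0$ is open in $D$, then $A_D/A_{D_0}$ is finitely generated over $\La(D_0)$ and so has bounded $p$-torsion. Hence the $p$-adic topology of $A_{D_0}$ is induced by that of $A$, and $\ell$ takes values in $A_{D_0}[1/p]$.

\begin{prop}\label{structure}
\begin{enumerate}
\item[(i)] $D$ acts trivially on $\g/\fr f$. In particular $[\fr d,\g]\subseteq\fr f$.
\item[(ii)] Let $\fr s\subseteq\g$ be a simple subalgebra and $S=G_n(\fr s)$. If $\fr s\subseteq\fr f$, then $A_S$ is finite over $\cO$. Otherwise every non-zero element of $\La(S)$ is regular in $A$.
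\item[(iii)] If the adjoint action of $\fr d$ on $K\otimes\fr d$ is triangularisable, then $D$ acts trivially on $\fr d/\fr n$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) For large $a$, the ideal $\sqrt{P+p\La}\cap\La(G_a)$ is a finite intersection of unsplit primes $\fP_i$. Let $\fr n_i$ be the Lie algebra of $\fP_i^\dagger$. A unipotent element of $A/pA$ has $p$-power order, so $\fr f=\bigcap\fr n_i$. Apply Proposition \ref{local} to $\fP=\fP_i$ and $I=P$, and put $M=I'/P\subseteq A$. We get $Q(\La(U)/\fP_U)\otimes_{\La(U)}M=0$. By Theorem \ref{A} and Nakayama's lemma, $M$ is $\cC(\fP_U)$-torsion. The Ore set $\cC(\fP_U)$ misses the prime $P_U$, so its elements are regular in $A_U$, and hence in $A$. Thus $M=0$, and $D\subseteq Z(\fr n_i)$ for all $i$.

(ii) Suppose $\fr s\subseteq\fr f$. Let $\fr c$ be the centraliser of $\fr s$ in $\fr d$, and $C=G_k(\fr c)\subseteq D$ with $k$ large. By complete reducibility $\fr d=\fr c+[\fr s,\fr d]=\fr c+\fr f$. So $A_D/pA_D$ is finitely generated as a right $\La(C)$-module, and by compactness so is $A_D$. Let $\mathcal U$ be the $K$-algebra generated by $\ell(\fr s)$. The $\La(C)_K$-module $\mathcal UA_C$ is finitely generated, so it equals $WA_C$ for a finite-dimensional $W\subseteq\mathcal U$ stable under the adjoint action of $\fr s$. As $A_C$ commutes with $\ell(\fr s)$, only finitely many weights of $\fr s$ occur in $\mathcal U\otimes\bar K$. So all root vectors are nilpotent in this algebra. By the theory of $\fr{sl}_2$ the coroots are then algebraic, and the Poincar\'e--Birkhoff--Witt theorem gives $\dim\mathcal U<\infty$. Since $\tau(g)=\exp\ell(\log g)\in\mathcal U$ for $g$ in an open subgroup of $S$, the first claim follows.

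Suppose $\fr s\not\subseteq\fr f$. As $\fr s$ is perfect, (i) shows that $\fr s\not\subseteq\fr d$. So $\fr s\cap\fr d=0$ and $S\cap D=1$. Since $D$ controls $P$, we have $A_{DS}=A_D\widehat\otimes_\cO\La(S)$. The compact torsion-free $\cO$-module $A_D$ is a product of copies of $\cO$. So right multiplication by a non-zero element of $\La(S)$ is injective on $A_{DS}$. By flatness it is injective on $A=\La\otimes_{\La(DS)}A_{DS}$.

(iii) Put $D_k=G_k(\fr d)$ with $k$ large. The rings $A_D$ and $A_{D_k}$ are prime. By (i) we have $[D_k,D]\subseteq G_k(\fr f)$, and for given $n$ this group maps into $1+p^nA$ once $k$ is large enough. So Lemma \ref{comm} applies to the primes $P_D$ and $P_{D_k}$.

Put $\fr w=K\ell(\fr f)$, and let $W\subseteq\fr w$ be a $\fr d$-stable subspace of commuting elements. Apply Lemma \ref{subring} to $B=\cO[W\cap A_{D_k}]$. It shows that $B[1/p]=K[W]$ is reduced and that $D_k$ permutes its minimal primes transitively. This holds for all large $k$, while the stabilisers are open, so $K[W]$ is a domain. By Lemma \ref{comm}, the centraliser of $W$ in $D_k$ controls $P_{D_k}$, and hence $P_{D_k}+p\La(D_k)$. By \eqref{dagger} its Lie algebra contains $\fr f$. Thus $W$ is central in $\fr w$.

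If $\fr w$ were not abelian, triangularity would give a $\fr d$-stable $W$ containing the centre of $\fr w$ with codimension one. This $W$ is abelian and not central, which we have just excluded. So $\fr w$ is abelian and $K[\fr w]$ is a domain. Since $(P_D)^\chi=D$, Lemma \ref{comm} shows that $D$ centralises $\fr w$. In other words, $D$ acts trivially on $\fr f/\fr n$.

Finally let $X\in\fr d$. Then $\fr h=\qp X+\fr f$ is $D$-stable and $\fr h/\fr n$ is abelian. So for $k\ge k_0$, say, the ring $B_k=A_{G_k(\fr h)}$ is commutative and $D$-stable. Its minimal primes are contractions of minimal primes of $B_{k_0}$, and these are fixed by $D_k$ for large $k$. By Lemma \ref{subring}, $B_k$ is then a domain. Lemma \ref{comm} shows that $D$ centralises $B_k$, so it fixes $X$ modulo $\fr n$.
\end{proof}

\section{Twisting and the Ore condition in characteristic zero}

Let $N$ be the largest closed normal subgroup of $G$ which acts unipotently on $\g$. It is the kernel of the semisimplified adjoint representation. Some term of its upper central series is open, so $N$ is finite-by-nilpotent by Baer's theorem. Conversely, a finite-by-nilpotent closed normal subgroup acts unipotently on its Lie algebra $\fr h$ and trivially on $\g/\fr h$. So $N$ is the group of the introduction.

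\begin{thm}\label{B}
Let $I$ be a semiprime ideal of $\La$ such that $\La/I$ has no $p$-torsion. Then $\cC(I)$ is a left Ore set if and only if it is a right Ore set, if and only if $N$ controls $I$. In this case $I_K$ has AR in $\La_K$.
\end{thm}

Control by $N$ is a symmetric condition. We show first that it implies both Ore conditions, and then that it follows from the left one.

\subsection{Sufficiency}

\begin{prop}\label{nilpotent}
Let $H$ be a closed normal subgroup acting unipotently on its Lie algebra, and $\fr b$ a $G$-stable ideal of $\La(H)_K$. Then $\fr b\La_K$ has AR.
\end{prop}

\begin{proof}
We use induction on $\dim H$. We may replace $G$ by an open subgroup containing $H$ which fixes the minimal primes over $\fr b$. So we may assume that $\fr b=P_K$ for a prime $P\not\ni p$ of $\La(H)$.

Suppose that $P^\dagger$ is infinite. By Kolchin's theorem the $H$-fixed part $\fr z$ of its Lie algebra is non-zero. For large $k$ the group $C=G_k(\fr z)\subseteq P^\dagger$ is central in $H$ and normal in $G$. Let $\fr a$ be the augmentation ideal of $\La(C)$. Let $M$ be a finitely generated $\La_K$-module with an essential submodule killed by $P$, and $M_i$ the submodule killed by $\fr a^i$. By Proposition \ref{rees}(b), $M=M_i$ for large $i$. By induction, applied to $G/C$, a power of $P$ kills $M_1$. Since $\fr a$ is central in $\La(H)$, the $\La(H)$-module $M_{i+1}/M_i$ embeds in a sum of copies of $M_1$. So a power of $P$ kills $M$.

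Suppose that $P^\dagger$ is finite. Lemma \ref{induced} gives a homogeneous prime $P'$ of an open subgroup of $H$. Let $D,\fr d,\fr n$ be attached to it as in Section \ref{zero}. A unipotent operator preserves every subspace which one of its powers preserves, so $\fr d$ and $\fr n$ are $H$-stable. Hence $G_k(\fr n)\subseteq P^\dagger$ for large $k$, and $\fr n=0$. By Proposition \ref{structure}(iii), $D$ and its finitely many $H$-conjugates centralise $G_k(\fr d)$. Modulo $G_k(\fr d)$ they generate a finite group, by Dietzmann's lemma that a finite normal set of torsion elements generates a finite group. By Lemma \ref{induced}, $C=P^\chi$ therefore has open centre $Z$.

The usual averaging argument shows that $\La(C)_K$ is separable over $\La(Z)_K$. So it is an Azumaya algebra over its centre, and its ideals are centrally generated \cite[Ch.\ II, \S3]{DI}. Let $\fr a\subseteq\La(C)$ be the ideal generated by the central elements of $\La(C)$ lying in $P$. Then $C$ is normal in $G$, $\fr a$ is $G$-stable, and $\fr a\La_K=\fr b\La_K$. Now Proposition \ref{rees}(b) applies.
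\end{proof}

Assume that $N$ controls $I$, and put $\fr b=(I_N)_K$. This ideal is semiprime by Lemma \ref{subring}, and $\cC(\fr b)\subseteq\cC(I_K)$ by flatness. By the proposition, $I_K$ has AR, and so has every ideal of $\La(N)_K$. By Lemma \ref{ore}(iii), the left and right torsion submodules of $\fr b^n/\fr b^{n+1}$ are the same, say $\fr t/\fr b^{n+1}$, and $\fr t$ is $G$-stable. Then $\fr t\La_K/I_K^{n+1}$ is torsion on both sides. On either side $\fr b^n/\fr t$ embeds in a free $\La(N)_K/\fr b$-module. By flatness, $I_K^n/\fr t\La_K$ embeds on either side in a free $\La_K/I_K$-module. Lemma \ref{ore}(ii) shows that $I_K$ is localisable. Since $p\in\cC(I)$, so is $I$.

\subsection{Necessity}
Assume that $\cC=\cC(I)$ is a left Ore set, and put $Q=Q(\La/I)$. Finite extensions of $K$ preserve the hypotheses by Lemma \ref{ore}(iv), and control descends along them by Lemma \ref{control}. So we may assume that the radical $\fr r$ of $\g$ acts triangularly on $K\otimes\g$.

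Apply Lemma \ref{induced} to the minimal primes over $I$ and take all conjugates. This gives a decomposition $Q=\bigoplus_eQe$ with finitely many idempotents $e$. Each $e$ comes with a homogeneous prime $P_e$ of an open subgroup $G_e$, and so with $D_e$ and $\fr n_e\subseteq\fr f_e\subseteq\fr d_e$.

\begin{lem}\label{solvable}
$\fr d_e\subseteq\fr r$ for all $e$.
\end{lem}

\begin{proof}
By Proposition \ref{structure}(i) it suffices to show that each $\fr f_e$ is solvable. Otherwise some $\fr f_{e_0}$ contains a simple subalgebra $\fr s$. Let $S=G_n(\fr s)$ lie in all $G_e$, and put $R=\La(S)_K$. By Proposition \ref{structure}(ii), each map $R\to eQe$ either has finite-dimensional image or sends non-zero elements to units. Let $J$ be the intersection of the kernels of the maps of the first kind, which include the one for $e_0$. Then $J\ne0$. The algebra $R/J^2$ is a finite-dimensional continuous representation of $S$, so it is semisimple by the theorems of Weyl and Maschke. Hence $J^2=J$.

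Choose $0\ne y\in J$ and put $M=J/Jy$. Then $JM=M$, and $M$ is torsion over the domain $R$. So $Qe\otimes_RM=0$ for both kinds of $e$. By Nakayama's lemma $\La_I\otimes_RM=0$. But $M$ contains $Ry/Jy\cong R/J$, and $\La_I$ is flat as a right $R$-module. So $\La_I\otimes_RR/J=0$, which contradicts $Qe_0\otimes_RR/J=Qe_0\neq0$.
\end{proof}

Let $V$ be a continuous representation of $G$ over $K$, of dimension $d$, with matrix coefficients $\rho_{ij}$. The \emph{twist operator}
\[\tw_V:\La_K\to M_d(\La_K),\qquad x\mapsto(\rho_{ij}x),\]
is a ring homomorphism. For every $\La_K$-module $M$ it makes $V\otimes M$ a $\La_K$-module on which $G$ acts diagonally. Call $V$ \emph{admissible} if all $c\in\cC$ act injectively on $V\otimes Q$. This means that $\tw_V(c)$ is invertible over $Q$, or equivalently over $\La_I$. So $V$ is admissible if and only if its composition factors are. In that case $V\otimes-$ preserves $\La_I$-modules. Hence tensor products of admissible representations are admissible. For a $\qp$-vector space $W$ we write $W^*=\Hom(W,K)$.

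\begin{lem}\label{adjoint}
$\g^*$ is admissible.
\end{lem}

\begin{proof}
Fix $e$. Put $\La'=\La(G_e)$, $A'=\La'/P_e$ and $Q'=eQe$, and let $\Ind$ denote $\La\otimes_{\La'}-\cong\Hom_{\La'}(\La,-)$. Then $\g^*\otimes Qe=\Ind(\g^*\otimes Q')$. Consider the filtration
\[\g\supseteq\fr d_e\supseteq\fr n_e\supseteq[\fr n_e,\fr n_e]\supseteq\cdots,\]
which continues with the derived series of $\fr n_e$ and ends at $0$ by Lemma \ref{solvable}. It suffices to show that $c\in\cC$ acts injectively on $\Ind(W^*\otimes Q')$ for each factor $W$.

On the first two factors $D_e$ acts trivially, by Proposition \ref{structure}. As $A'$ is induced from $D_e$, the module $W^*\otimes A'_K$ is then free over $A'_K$. So $P_e$ kills $W^*\otimes Q'$, and regular elements of $A'$ act on it injectively, hence bijectively. Thus $W^*\otimes Q'$ is a $Q'$-module, and its induced module is a summand of a sum of copies of $Qe$.

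For the other factors let $E'$ be the injective hull of the $\La'$-module $Q'$. For modules without $\mathbb Z$-torsion, an essential extension remains essential over an open normal subgroup; this is the essential form of Maschke's theorem \cite[\S4]{Pa}. Restricting to some $G_n\subseteq G_e$, we see that $Qe=\Ind Q'$ is essential in $\Ind E'$. By Lemma \ref{ore}(i), $c$ acts injectively on $\Ind E'$.

Let $J$ be an ideal of $\La'$, $B=\La/J\La$, and $\Psi=\Hom_{\La'}(-,E')$. We claim that $c$ acts bijectively on $\Psi(B)\subseteq\Ind E'$. Injectivity says that $\Psi(B/Bc)=0$. Let $B_0$ be the kernel of right multiplication by $c$ on $B$. As $B$ is a Noetherian $\La'$-module, $B_0\cap Bc^n=0$ for large $n$. So $B_0$ embeds in $B/Bc^n$, which is filtered by quotients of $B/Bc$. Since $\Psi$ is exact, $\Psi(B_0)=0$, and this is surjectivity. Consequently, for any ideals $J_2\subseteq J_1$ of $\La'$, the element $c$ acts bijectively on
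\[\Psi(J_1\La/J_2\La)=\Ind\Psi(J_1/J_2).\]

Now let $W=\fr h/[\fr h,\fr h]$ for a term $\fr h$ of the derived series of $\fr n_e$. Take $H=G_k(\fr h)\subseteq P_e^\dagger$, let $J_1$ be the ideal generated by $H-1$, and put $J_2=P_eJ_1$. By flatness $J_1/J_2=A'\otimes_{\zp}H^{\rm ab}$. Since $(h-1)g=g(g^{-1}hg-1)$, we get
\[\Psi(J_1/J_2)=\Hom_{\zp}(H^{\rm ab},Q')=W^*\otimes Q'\]
with the diagonal action. This finishes the proof.
\end{proof}

\begin{lem}\label{power}
If $V$ is admissible, a power of $I$ kills $V\otimes Q$.
\end{lem}

\begin{proof}
The character $\delta=\det V$ is admissible, so the automorphism $\theta=\tw_\delta$ of $\La$ maps $\cC$ into itself. Let $P_1,\dots,P_s$ be the minimal primes over $I$. The ideal $\theta^{-1}(P_i)$ misses $\cC$, so it lies in some $P_{\sigma(i)}$. Along a cycle of $\sigma$ these inclusions are equalities, because $\La$ is Noetherian. Thus $\theta$ permutes the $P_i$ with $i$ periodic. If $\sigma(i)$ is periodic, then $P_i\subseteq\theta(P_{\sigma(i)})=P_j$ with $j$ periodic, and so $i=j$. Hence all indices are periodic and $\theta(I)=I$. It follows that $\delta^{-1}$ is admissible, and so is the dual $V^\vee=\bigwedge^{d-1}V\otimes\delta^{-1}$.

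For $\La_I$-modules $M$ we now have, functorially,
\[\Hom_\La(V\otimes\La_I,M)=\Hom_\La(\La_I,V^\vee\otimes M)=V^\vee\otimes M\cong M^d .\]
So $V\otimes\La_I\cong\La_I^d$, and $V\otimes Q$ is a Noetherian left $\La_I$-module. It is also a right $Q$-module of finite length. By Lenagan's theorem \cite[4.1.6]{MR}, a bimodule which is Noetherian on one side and of finite length on the other has finite length on both. Since $I$ lies in the radical of $\La_I$, the lemma follows.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{B}]
Let $V$ be the semisimplification of $\g^*$. It is admissible and has kernel $N$. Let $H$ be the kernel of the action of $G$ on $\g/\fr r$; its Lie algebra is $\fr r$. By Proposition \ref{structure}(i) and Lemma \ref{solvable}, $H$ contains all $D_e$. So it controls $I$, by Lemma \ref{induced}. Put $H_0=G_0(\fr r)$. The restriction of $V$ to this normal subgroup is semisimple and triangular, hence a sum of characters $\alpha$.

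Let $P$ be a minimal prime over $I$, and $M=V\otimes Q(\La/P)$. By Lemma \ref{subring}, the $\La(H_0)$-module $M$ is a direct sum of modules over the simple rings $Q(\La(H_0)/\tw_\alpha^{-1}\fr p)$, where $\fr p$ runs through the minimal primes over $P_{H_0}$. The primes $\tw_\alpha^{-1}\fr p$ are images of a single prime under automorphisms of a Noetherian ring, so there are no proper inclusions between them. Let $\fr c$ be their intersection, which is the annihilator of $M$ in $\La(H_0)$. Then $M$ is a module over the crossed product $Q(\La(H_0)/\fr c)*(H/H_0)$. This ring is semisimple by Maschke's theorem, and it is an Ore localisation of $\La(H)/\fr c\La(H)$. The ideal $I_H$ extends to an ideal of it, which acts nilpotently on $M$ by Lemma \ref{power}, and therefore acts as zero.

Hence $I=\La I_H$ kills $V\otimes Q$. This means that $\rho_{ij}I\subseteq I_K$ for all matrix coefficients $\rho_{ij}$ of $V$. The functions $\phi\in C(G,K)$ with $\phi I\subseteq I_K$ form a closed unital subalgebra, and the $\rho_{ij}$ separate the cosets of $N$. By Kaplansky's theorem and Lemma \ref{control}, $N$ controls $I$.
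\end{proof}

\begin{cor}
Let $G$ be pro-$p$. A prime $P$ of $\La$ is localisable if and only if $p\in P$ or $N$ controls $P$. All primes are localisable if and only if $G$ is finite-by-nilpotent.
\end{cor}

\begin{proof}
Combine Theorems \ref{A} and \ref{B}. By \eqref{dagger}, no proper subgroup controls the augmentation ideal.
\end{proof}

\begin{rem}
Semiprime ideals having minimal primes of both characteristics are not treated by these theorems.
\end{rem}

\section{Regularity and characteristic elements}

The ring $\La$ is Auslander--Gorenstein. It has finite global dimension if $G$ has no element of order $p$, see \cite[\S5]{AB2}. By averaging over $G/G_0$, the ring $\La_K$ always has finite global dimension. These properties pass to Ore localisations. We use the following facts on finitely generated modules over an Auslander--Gorenstein ring $R$, for which see \cite{Bj}. All non-zero subquotients of $\Ext^i_R(M,R)$ have grade at least $i$. For $j=j(M)$, the kernel of the natural map $M\to\Ext_R^j(\Ext_R^j(M,R),R)$ is the largest submodule of grade greater than $j$.

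\begin{thm}\label{C}
Let $P$ be a localisable prime of $\La$. If $p\notin P$, or if $G$ has no element of order $p$, then $\La_P$ is Auslander regular and $\gl\La_P=j(\La/P)$.
\end{thm}

\begin{proof}
Only the formula remains to be proved. Put $d=\gl\La_P$, $A=\La/P$ and $j=j(A)$. There is a finitely generated right module $M$ with $\Ext^d(M,\La_P)\ne0$. A simple quotient of this left module has grade $d$. As $\La_P$ has only one simple module, $\Ext^i_{\La_P}(Q(A),\La_P)=0$ for $i\neq d$.

The largest submodule of $A$ of grade greater than $j$ is an ideal containing no copy of $A$. So it contains no regular element, and it is zero. Thus $A$ embeds in $\Ext^j_\La(\Ext^j_\La(A,\La),\La)$. Localising at $P$ gives $\Ext^j_{\La_P}(Q(A),\La_P)\ne0$, so $j=d$.
\end{proof}

The construction of \cite[\S3]{V} now applies to all these primes.

\begin{cor}
Let $G$ be torsion-free, and let $P$ be a prime which contains $p$ or is controlled by $N$. The finitely generated modules $M$ with $Q(\La/P)\otimes_\La M=0$ form a Serre subcategory $\fr M_P$, and
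\[K_0(\fr M_P)\cong K_1(\La_P)/\mathrm{im}\,K_1(\La).\]
Every $M\in\fr M_P$ has a characteristic element, that is, a unit $F_M\in\La_P^\times$ which represents its class.
\end{cor}

\begin{proof}
The group $G$ is pro-$p$, so $P$ is localisable. By Nakayama's lemma, $\fr M_P$ is the category of finitely generated $\cC(P)$-torsion modules. The ring $\La$ is regular and local, and $K_0(\La)=\mathbb Z$ injects into $K_0(\La_P)$. So the localisation sequence gives the isomorphism. Since $\La_P$ is semilocal, its units map onto $K_1(\La_P)$.
\end{proof}

\begin{ex}
(i) Let $G=H\rtimes\Gamma$, where $H$ and $\Gamma$ are isomorphic to $\zp$ and the action is faithful, as for the false Tate curve. Then $N=H$. A prime not containing $p$ is localisable exactly when it is generated by elements of $\La(H)$. This includes the kernel of $\La(G)\to\La(\Gamma)$, which is discussed in \cite[\S4]{V}.

(ii) Let $G$ be an open pro-$p$ subgroup of $GL_2(\zp)$. Then $N$ is the centre. All primes containing $p$ are localisable. Any other prime is localisable exactly when it is generated by elements of $\La(N)$.

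(iii) Let $G$ be pro-$p$ with a quotient $\Gamma\cong\zp^r$. The inverse image in $\La$ of any prime of $\kappa\kl\Gamma\kr$ is localisable. The zero prime gives the canonical Ore set of \cite{V} and \cite{CFKSV}.
\end{ex}

\begin{thebibliography}{99}

\bibitem{A1} K.~Ardakov, \emph{Localisation at augmentation ideals in Iwasawa algebras}, Glasgow Math. J. \textbf{48} (2006), 251--267.

\bibitem{A2} K.~Ardakov, \emph{The controller subgroup of one-sided ideals in completed group rings}, Contemp. Math. \textbf{562} (2012), 11--26.

\bibitem{A3} K.~Ardakov, \emph{Prime ideals in nilpotent Iwasawa algebras}, Invent. Math. \textbf{190} (2012), 439--503.

\bibitem{AB2} K.~Ardakov and K.~A. Brown, \emph{Ring-theoretic properties of Iwasawa algebras: a survey}, Doc. Math., Extra Vol. (2006), 7--33.

\bibitem{AB} K.~Ardakov and K.~A. Brown, \emph{Primeness, semiprimeness and localisation in Iwasawa algebras}, Trans. Amer. Math. Soc. \textbf{359} (2007), 1499--1515.

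\bibitem{Bj} J.-E. Bj\"ork, \emph{The Auslander condition on Noetherian rings}, Lecture Notes in Math., vol. 1404, Springer, 1989, pp.~137--173.

\bibitem{CFKSV} J.~Coates, T.~Fukaya, K.~Kato, R.~Sujatha and O.~Venjakob, \emph{The $GL_2$ main conjecture for elliptic curves without complex multiplication}, Publ. Math. IH\'ES \textbf{101} (2005), 163--208.

\bibitem{DI} F.~DeMeyer and E.~Ingraham, \emph{Separable algebras over commutative rings}, Lecture Notes in Math., vol. 181, Springer, 1971.

\bibitem{DDMS} J.~D. Dixon, M.~P.~F. du Sautoy, A.~Mann and D.~Segal, \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge University Press, 1999.

\bibitem{J1} A.~Jones, \emph{Completed group algebras of abelian-by-procyclic groups}, arXiv:1811.12842.

\bibitem{J2} A.~Jones, \emph{Primitive ideals in rational, nilpotent Iwasawa algebras}, arXiv:2102.04165.

\bibitem{JW} A.~Jones and W.~Woods, \emph{New directions in the study of prime ideals in rational, nilpotent Iwasawa algebras}, arXiv:2603.26626.

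\bibitem{Ka} I.~Kaplansky, \emph{The Weierstrass theorem in fields with valuations}, Proc. Amer. Math. Soc. \textbf{1} (1950), 356--357.

\bibitem{MR} J.~C. McConnell and J.~C. Robson, \emph{Noncommutative Noetherian rings}, Wiley, 1987.

\bibitem{Pa} D.~S. Passman, \emph{Infinite crossed products}, Academic Press, 1989.

\bibitem{RS} J.~E. Roseblade and P.~F. Smith, \emph{A note on the Artin--Rees property of certain polycyclic group algebras}, Bull. London Math. Soc. \textbf{11} (1979), 184--185.

\bibitem{Sm} P.~F. Smith, \emph{The Artin--Rees property}, Lecture Notes in Math., vol. 924, Springer, 1982, pp.~197--240.

\bibitem{V} O.~Venjakob, \emph{Characteristic elements in noncommutative Iwasawa theory}, J. reine angew. Math. \textbf{583} (2005), 193--236; numbering as in arXiv:math/0311446.

\end{thebibliography}
\end{document}
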